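\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Yes}{\textsf{Yes}}
\newcommand{\No}{\textsf{No}}

\title{Short Proofs of the Lower Bounds for Sketching\\ Weighted Sparsifiers and Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{incidence sketch} of a weighted graph is a linear sketch in which every measurement
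sees only the edges at one vertex. [Chen-Khanna-Li, FOCS'22] proved that such sketches need
superlinearly many measurements to compute spectral sparsifiers and low-stretch spanners,
by developing a theory of matrix-weighted expanders. We derive both lower bounds, in stronger
form, from one elementary lemma.
\begin{enumerate}
\item \textbf{Weighted spectral sparsification:} $\Omega(n^{6/5}/\log^3 n)$ measurements are
necessary, where the original bound was $n^{21/20-o(1)}$. The exponent $6/5$ was first reached
by [Chen-Chen-Yang, 2026], whose more involved argument also avoids the logarithms and extends
to all linear sketches.
\item \textbf{Weighted spanner computation:} For every $\alpha\in(0,1)$, stretch
$n^{\frac23(1-\alpha)}$ requires $\Omega(n^{1+\alpha}/\log^3 n)$ measurements, even if all
weights are within a factor of $3$. The original bound covered $\alpha<1/10$.
\end{enumerate}
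The lemma is proved by repeatedly cutting a chain of cliques in half. The recursion loses
nothing, because a projection matrix with its diagonal erased has norm at most one.
\end{abstract}

\section{Introduction}

A graph sketch stores a few linear combinations of the edge weights of a graph, from which a
sparse approximation of the graph must later be recovered. Linearity makes it possible to
maintain the sketch under arbitrary weight updates. We study the number of measurements needed
for the following two kinds of approximation. Throughout, $G$ is a weighted graph on a set $V$
of $n$ vertices, $L_G$ is its Laplacian, and $d_G$ is its shortest path metric.

\begin{definition}[Spectral sparsifiers]
A reweighted subgraph $H$ of $G$ is a \emph{$(1+\eps)$-spectral sparsifier} if
$(1-\eps)z^TL_Gz\le z^TL_Hz\le(1+\eps)z^TL_Gz$ for all $z\in\R^V$.
\end{definition}

\begin{definition}[Spanners]
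A reweighted subgraph $H$ of $G$ is a \emph{$T$-spanner} if
$d_G(u,v)\le d_H(u,v)\le T\cdot d_G(u,v)$ for all $u,v\in V$.
\end{definition}

For unweighted graphs, Ahn, Guha, and McGregor~\cite{AGM12} obtained cut sparsifiers from
$\Otil(n)$ measurements, and Kapralov, Lee, Musco, Musco, and Sidford~\cite{KLMMS14} did the
same for spectral sparsifiers. Filtser, Kapralov, and Nouri~\cite{FKN21} obtained stretch
$\Otil(n^{\frac23(1-\alpha)})$ from $\Otil(n^{1+\alpha})$ measurements. Assadi, Kapralov, and
Yu~\cite{AKY23} showed that this tradeoff is nearly optimal for sketches made of random Gaussian
projections.

Chen, Khanna, and Li~\cite{CKL22} turned to weighted graphs. They gave sketches with $\Otil(n)$
measurements for cut sparsifiers and $\Otil(n^{6/5})$ for spectral sparsifiers. Most of their
paper is devoted to a lower bound of $n^{21/20-o(1)}$ for spectral sparsification by incidence
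sketches, and to a companion bound for spanners. These lower bounds are our subject. Their proofs
rest on an expander decomposition for matrix-weighted graphs and on a matrix martingale analysis
of vertex sampling. Recently, Chen, Chen, and Yang~\cite{CCY26} found a more direct argument for
spectral sparsification, and improved the bound to $\Omega(n^{6/5})$ for all linear sketches.

\subsection{Our results}

We identify a graph with its weight vector $w\in\R_{\ge0}^{\binom V2}$. A \emph{linear sketch}
with $N$ measurements is a random matrix $\Phi\in\R^{N\times\binom V2}$, drawn independently of
$w$, together with a randomized recovery algorithm that sees $\Phi$ and $\Phi w$. We call $\Phi$
an \emph{incidence matrix} if each row has a vertex, its \emph{center}, such that the row vanishes
on all pairs not containing that vertex. An \emph{incidence sketch} uses only such matrices.
We write $\phi_e$ for the column of $\Phi$ indexed by the pair $e$, and $\one_e$ for the
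corresponding standard basis vector. Logarithms are binary, and $n$ is always sufficiently large.

\paragraph{Weighted spectral sparsification.}
Our first theorem contains the $n^{21/20-o(1)}$ bound of~\cite{CKL22}.

\begin{theorem}[Lower bound for weighted spectral sparsification]\label{thm:spectral}
Fix $\eps\in(0,1)$. If an incidence sketch returns a $(1+\eps)$-spectral sparsifier with
probability at least $2/3$ on every input, then $N=\Omega(n^{6/5}/\log^3n)$.
\end{theorem}

The hard inputs have polynomially bounded weight ratio, so the bound matches the algorithm
of~\cite{CKL22} up to logarithmic factors. The theorem of~\cite{CCY26} is stronger in two respects
that we do not reprove: it has no logarithmic loss, and it allows arbitrary matrices.
Our contribution here is the proof, which we compare with theirs in Section~\ref{sec:halving}.

\paragraph{Weighted spanner computation.}
The same lemma shows that the tradeoff of~\cite{FKN21} is nearly optimal for incidence sketches
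of graphs with bounded weight ratio.

\begin{theorem}[Lower bound for weighted spanner computation]\label{thm:spanner}
Fix $\alpha\in(0,1)$. If an incidence sketch returns an $n^{\frac23(1-\alpha)}$-spanner with
probability at least $2/3$ on every input whose nonzero weights are within a factor of $3$ of
each other, then $N=\Omega(n^{1+\alpha}/\log^3n)$.
\end{theorem}

The bound $n^{1+\alpha-o(1)}$ was proved in~\cite{CKL22} for $\alpha<1/10$. To our knowledge
the range $\alpha\ge1/10$ is new.

\subsection{Roadmap}

Section~\ref{sec:overview} describes the hard distribution, reduces both theorems to finding a
short flow, and explains how we find it. Section~\ref{sec:prelim} lists the two standard facts
that we use. Section~\ref{sec:flow} constructs the flow. Sections~\ref{sec:spectral}
and~\ref{sec:spanner} choose the parameters for Theorems~\ref{thm:spectral} and~\ref{thm:spanner}.

\section{Overview of the lower bounds}\label{sec:overview}

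\subsection{The hard distribution}

We use the Gaussian block instance of~\cite{CKL22}, with a path in place of their cycle.
Unweighted instances of this shape appear in~\cite{FKN21,AKY23}.

\begin{definition}[Chains and flows]
A \emph{chain with $\ell$ hops} is a sequence $(x,M_1,\dots,M_{\ell-1},y)$ such that the sets
$M_0=\{x\},M_1,\dots,M_{\ell-1},M_\ell=\{y\}$ are disjoint subsets of $V$. We call
$M_1,\dots,M_{\ell-1}$ its \emph{blocks}. Its \emph{edges} are the pairs of vertices that lie in
the same set $M_i$ or in two consecutive ones. A \emph{flow} on the chain is any vector
$f\in\R^{\binom V2}$ supported on its edges. A \emph{random chain} is chosen uniformly among
those with prescribed block sizes.
\end{definition}

Draw a random chain with $\ell\ge2$ hops, so that $xy$ is not one of its edges. In a \No{}
instance, the edges of the chain get independent weights from $\Ncal(1,\sigma^2)$, where
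$\sigma^2=1/(24\ln n)$, and all other pairs get weight $0$. A \Yes{} instance has in addition the
\emph{crossing edge} $xy$, with a fixed weight $\eta>0$. We call an instance \emph{typical} if
all edges of the chain have weights in $[1/2,3/2]$.

\subsection{A bound on the success probability via flows}

If some flow $f$ satisfies $\Phi f=\phi_{xy}$, then the sketch cannot tell the crossing edge from
the perturbation $\eta f$ of the other weights. If $f$ is short, the noise hides that perturbation.
This reduction is essentially the one in~\cite{CKL22}, where the least value of $\|f\|^2$ appears
as an effective resistance.

\begin{proposition}\label{prop:hide}
Consider a linear sketch for some problem, and suppose that:
\begin{enumerate}
\item On typical instances, the chain and any correct output determine whether the crossing edge
is present.
\item For every value of $\Phi$, with probability at least $0.8$ the chain has a flow $f$ with
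$\Phi f=\phi_{xy}$ and $\eta^2\|f\|^2\le1/(1000\ln n)$.
\end{enumerate}
Then the sketch fails with probability more than $1/3$ on some typical instance.
\end{proposition}

\begin{proof}
Suppose not. By Fact~\ref{fact:gauss} and a union bound, an instance is atypical with probability
at most $\binom n2\cdot2n^{-3}\le1/n$. So the first condition gives a test that sees $\Phi$, the
chain and the measurements, and accepts with probability at least $2/3-1/n$ in the \Yes{} case
and at most $1/3+1/n$ in the \No{} case.

Now fix $\Phi$ and a chain that has a flow $f$ as in the second condition, and let $w$ be a \No{}
instance on this chain. The measurements are $\Phi w$ in the \No{} case and
$\Phi(w+\eta\one_{xy})=\Phi(w+\eta f)$ in the \Yes{} case. Since $f$ is supported on the edges
of the chain, Fact~\ref{fact:gauss} bounds the total variation distance between $w$ and $w+\eta f$
by $\eta\|f\|/(2\sigma)<0.08$. Averaging over $\Phi$ and the chain, the two acceptance probabilities
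differ by at most $0.2+0.08<1/3-2/n$, a contradiction.
\end{proof}

\subsection{Finding a flow by halving}\label{sec:halving}

All the work is in the following lemma.

\begin{lemma}[Flow lemma]\label{lem:flow}
Let $\Phi$ be an incidence matrix with $N\ge1$ rows, let $\ell\ge2$ be a power of two, and let
$s\ge1000(N/n)\log^2n$ be an integer with $(\ell-1)s+2\le n$. With probability at least $0.9$,
a random chain with $\ell$ hops and blocks of size $s$ has a flow $f$ with
\[
\Phi f=\phi_{xy}\qquad\text{and}\qquad\|f\|^2\le200\,\ell .
\]
\end{lemma}

\paragraph{Our approach.}
Let $M$ be the middle block. The clique on $M\cup\{x,y\}$ has about $s^2/2$ columns, but they
span only about $sN/n$ dimensions on average. So $\phi_{xy}$ is usually a combination of the other
columns, and the coefficients can be read off a projection matrix. Pairs inside $M$ are edges of
the chain. The pairs $xv$ and $vy$ with $v\in M$ each span half of the chain, and we treat them
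recursively.

The $s$ recursive flows on each side overlap, and losing a constant factor per level would cost
a power of $\ell$. The key point is that, seen from the left half, $y$ is exchangeable with the
vertices of $M$. Averaging over which vertex of $M\cup\{y\}$ plays the role of $y$ assembles the
coefficients into a matrix of norm at most one. Hence the expected squared norm of the flow
obeys $R_{j+1}\le2R_j+1$. To get the constant exactly one, we give up a small fraction of each
column at each of the $\log\ell$ levels.

\paragraph{Connections to previous works.}
Bounding leverage scores in a uniform sample by symmetry, and scaling down columns of high
leverage, are ideas of Cohen, Lee, Musco, Musco, Peng, and Sidford~\cite{CLMMPS15}. Scaling down
is also used in~\cite{CKL22}. The closest work is~\cite{CCY26}, which likewise starts by
representing $\phi_{xy}$ inside a small random clique containing $x$ and $y$. It then moves the
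star of $y$ around a cycle of blocks by telescoping transitions, using a reserve set and an
auxiliary set in each block. Since transitions can fail, its instance joins all pairs of blocks
with polynomially decaying weights, and the proof selects a route through the successful
transitions and bounds the eighth moments of its step lengths. Halving replaces the transitions,
the route selection and the decaying weights by one induction. It also keeps all edges of the chain
at the same scale, which is what the application to spanners needs.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm.

\begin{fact}[Leverage scores]\label{fact:lev}
Let $\Psi$ be a matrix with columns $\psi_e$, and let $P$ be the orthogonal projection onto its
row space. The \emph{leverage score} of column $e$ is $P_{ee}\in[0,1]$.
\begin{enumerate}
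\item[(a)] $\sum_{g\ne e}P_{eg}\psi_g=(1-P_{ee})\psi_e$, and $\sum_gP_{eg}^2=P_{ee}$.
\item[(b)] The leverage scores sum to the rank of $\Psi$.
\item[(c)] Adding columns to $\Psi$ does not increase the leverage score of any existing column.
\end{enumerate}
\end{fact}

Parts (a) and (b) follow from $\Psi P=\Psi$ and $P=P^T=P^2$. Part (c) holds because
$P_{ee}=\min\{\|c\|^2:\Psi c=\psi_e\}$, the minimum being attained at $c=P\one_e$.

\begin{fact}[Gaussians]\label{fact:gauss}
If $X\sim\Ncal(\mu,\sigma^2)$ then $\Pr[|X-\mu|>a]\le2e^{-a^2/(2\sigma^2)}$. The total variation
distance between $\Ncal(\mu,\sigma^2I)$ and $\Ncal(\mu+h,\sigma^2I)$ is at most $\|h\|/(2\sigma)$.
\end{fact}

\section{Random chains have short flows}\label{sec:flow}

In this section we prove Lemma~\ref{lem:flow}. Write $\ell=2^J$, so that $J\le\log n$, and put
$t=\lceil5\log n\rceil$ and $r=\lfloor s/t\rfloor$. All blocks have size $s$.

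We first fix the fraction $\rho_j(e)\in[0,1]$ of the column $\phi_e$ that will be carried across
$2^j$ hops. Let $\rho_0(e)=1$ for every pair $e$. Given $\rho_j$, define the following.
\begin{itemize}
\item For $S\subseteq V$, let $P^{j,S}$ be the orthogonal projection onto the row space of the
matrix with columns $\rho_j(g)\phi_g$, $g\in\binom S2$.
\item For a set $M$ disjoint from $e$, let $\tau_j(e,M)=P^{j,M\cup e}_{ee}$.
\item Let $m_j(e)\in[0,1]$ be a median of $\tau_j(e,M)$ over a uniformly random $r$-subset $M$ of
$V\setminus e$, and set
\[
\rho_{j+1}(e)=(1-m_j(e))\,\rho_j(e).
\]
\end{itemize}
These numbers do not depend on the chain. Call a block $M$ \emph{good} if
$\tau_j(e,M)\le m_j(e)$ for all $j<J$ and all pairs $e$ disjoint from $M$.

\begin{lemma}\label{lem:good}
In a random chain with $\ell$ hops, $\Pr[\rho_J(xy)<1/2]\le0.048$, and all blocks are good with
probability at least $1-1/n$.
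\end{lemma}

\begin{lemma}\label{lem:halve}
For $0\le j\le J$, one can assign a flow $f(\Ccal)$ to every chain $\Ccal=(x,\dots,y)$ with $2^j$
hops so that:
\begin{enumerate}
\item If all blocks of $\Ccal$ are good, then $\Phi f(\Ccal)=\rho_j(xy)\,\phi_{xy}$.
\item For a random chain $\Ccal$, we have $\E\|f(\Ccal)\|^2\le2^{j+1}-1$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flow} using Lemmas~\ref{lem:good} and~\ref{lem:halve}]
By Markov's inequality, $\|f(\Ccal)\|^2>50\ell$ with probability at most $0.04$. So with
probability at least $1-0.04-0.048-1/n\ge0.9$, we have $\|f(\Ccal)\|^2\le50\ell$ and
$\rho_J(xy)\ge1/2$, and all blocks are good. Take $f=f(\Ccal)/\rho_J(xy)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $S$ be a uniformly random set of $r+2$ vertices. A row whose center is outside $S$ vanishes on
$\binom S2$, so the columns indexed by $\binom S2$ have expected rank at most $(r+2)N/n$. This is
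our only use of the incidence property. Let $e$ be a uniformly random pair in $S$. A median of a
nonnegative variable is at most twice its mean, so Fact~\ref{fact:lev}(b) gives
\[
\E\,m_j(e)\le2\,\E\,P^{j,S}_{ee}\le2\cdot\frac{(r+2)N/n}{\binom{r+2}2}
=\frac{4N}{n(r+1)}\le\frac{4tN}{ns}\le\frac{0.024}{\log n}.
\]
The pair $xy$, like $e$, is uniform in $\binom V2$, and $1-\rho_J(xy)\le\sum_{j<J}m_j(xy)$.
Hence $\E[1-\rho_J(xy)]\le0.024$, and Markov's inequality gives the first claim.

For the second claim, fix $j$ and $e$. A uniformly random $s$-subset $M$ of $V\setminus e$ can be
generated by taking the union of $t$ independent uniformly random $r$-subsets and padding it with
random vertices. By Fact~\ref{fact:lev}(c), $\tau_j(e,M)>m_j(e)$ is possible only if all $t$
subsets give a score above the median. This has probability at most $2^{-t}\le n^{-5}$.
Take a union bound over at most $n$ blocks, $n^2$ pairs and $n$ values of $j$.
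\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
We use induction on $j$. For $j=0$, let $f(x,y)=\one_{xy}$.

Write a chain with $2^{j+1}$ hops as $\Ccal=(x,\Lcal,M,\Rcal,y)$, where $M$ is the middle block
and $\Lcal,\Rcal$ are sequences of $2^j-1$ blocks. Let $e=xy$ and $P=P^{j,M\cup e}$. Put
\[
\theta=\frac{1-m_j(e)}{1-P_{ee}}\quad\text{if }P_{ee}\le m_j(e)<1,
\qquad\theta=0\quad\text{otherwise}.
\]
Then $0\le\theta\le1$ always, and $\theta(1-P_{ee})=1-m_j(e)$ whenever $M$ is good. Define
\begin{equation}\label{eq:flow}
f(\Ccal)=
\underbrace{\theta\sum_{v\in M}P_{e,xv}\,f(x,\Lcal,v)}_{f_{\rm left}}
+\underbrace{\theta\sum_{v\in M}P_{e,vy}\,f(v,\Rcal,y)}_{f_{\rm right}}
+\underbrace{\theta\sum_{g\in\binom M2}P_{eg}\,\rho_j(g)\one_g}_{f_{\rm mid}}.
\end{equation}
Every edge of $(x,\Lcal,v)$ or $(v,\Rcal,y)$ with $v\in M$ is an edge of $\Ccal$, so this is a
flow on $\Ccal$.

\medskip\noindent\textbf{First guarantee.}
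The three sums in~\eqref{eq:flow} run over all pairs $g\ne e$ in $M\cup e$. If all blocks are
good, the induction hypothesis and Fact~\ref{fact:lev}(a) give
\[
\Phi f(\Ccal)=\theta\sum_{g\ne e}P_{eg}\,\rho_j(g)\phi_g
=\theta(1-P_{ee})\,\rho_j(e)\phi_e=\rho_{j+1}(e)\,\phi_e .
\]

\medskip\noindent\textbf{Second guarantee.}
Let $R_j$ denote $\E\|f(\cdot)\|^2$ for a random chain with $2^j$ hops. The edges used by
$f_{\rm left}$ have an endpoint to the left of $M$, those used by $f_{\rm right}$ have an endpoint
to its right, and those used by $f_{\rm mid}$ lie inside it. The three supports are therefore
disjoint, and the squared norms add. By Fact~\ref{fact:lev}(a), $\|f_{\rm mid}\|^2\le P_{ee}\le1$.

To bound $f_{\rm left}$, condition on $x$, on $\Lcal$, and on the set $S=M\cup\{y\}$. This
determines $P=P^{j,S\cup\{x\}}$ and leaves $y$ uniform in $S$. Consider the following matrices,
all with rows indexed by $S$ and all determined by the conditioning:
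\begin{itemize}
\item $F$, whose row $v$ is $f(x,\Lcal,v)$;
\item $Q=(P_{xu,xv})_{u,v\in S}$, and its diagonal part $D$;
\item the diagonal matrix $\Theta$, where $\Theta_{uu}$ is the value of $\theta$ when $y=u$.
\end{itemize}
Then $f_{\rm left}$ is exactly row $y$ of $\Theta(Q-D)F$. Since $Q$ is a principal submatrix of a
projection, $0\preceq Q\preceq I$ and $0\preceq D\preceq I$, so $-I\preceq Q-D\preceq I$.
Thus $\Theta(Q-D)$ has operator norm at most one, and
\[
\E_y\|f_{\rm left}\|^2=\frac{\|\Theta(Q-D)F\|_F^2}{|S|}\le\frac{\|F\|_F^2}{|S|}
=\E_y\|f(x,\Lcal,y)\|^2 .
\]
Without the conditioning, $(x,\Lcal,y)$ is a random chain with $2^j$ hops. Hence
$\E\|f_{\rm left}\|^2\le R_j$. Conditioning instead on $y$, $\Rcal$ and $M\cup\{x\}$ gives
$\E\|f_{\rm right}\|^2\le R_j$ in the same way. Therefore $R_{j+1}\le2R_j+1\le2^{j+2}-1$.
\end{proof}

\section{A lower bound for weighted spectral sparsification}\label{sec:spectral}

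\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Use a random chain with $\ell$ hops and blocks of size $s=\lfloor n^{1/5}/\log n\rfloor$, where
$\ell$ is the largest power of two not exceeding $n/s$. Give the crossing edge weight
$\eta=4s^2/((1-\eps)\ell)$. Suppose that $N\le ns/(1000\log^2n)$. We check the two conditions of
Proposition~\ref{prop:hide}, which then contradicts the assumed success probability.

Let $z_v=i$ for $v\in M_i$, $0\le i\le\ell$, and let $z_v=0$ outside the chain. At most $\ell s^2$
edges join consecutive sets $M_i$. So a typical \No{} instance has $z^TL_Gz\le\frac32\ell s^2$,
while a typical \Yes{} instance has $z^TL_Gz\ge\eta\ell^2$. A sparsifier $H$ therefore satisfies
$z^TL_Hz\le3\ell s^2$ in the first case and $z^TL_Hz\ge4\ell s^2$ in the second.
This is the first condition.

By Lemma~\ref{lem:flow}, with probability at least $0.9$ there is a flow with $\Phi f=\phi_{xy}$ and
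\[
\eta^2\|f\|^2\le200\,\eta^2\ell=O(s^4/\ell)=O(s^5/n)=O(1/\log^5n).
\]
This is the second condition. Hence $N>ns/(1000\log^2n)=\Omega(n^{6/5}/\log^3n)$.
\end{proof}

\section{A lower bound for weighted spanner computation}\label{sec:spanner}

Here the crossing edge must be as heavy as the other edges, so we need a flow of norm much less
than one. We obtain it by taking larger blocks and averaging Lemma~\ref{lem:flow} over sub-chains.

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Let $T=n^{\frac23(1-\alpha)}$, let $\ell$ be the power of two in $(2T,4T]$, and let $\eta=1$.
Use a random chain $(x,B_1,\dots,B_{\ell-1},y)$ in which $B_2,\dots,B_{\ell-2}$ have size
$b=\lfloor n/(4\ell)\rfloor$, and the remaining vertices are split as evenly as possible between
$B_1$ and $B_{\ell-1}$. These two blocks then have at least $n/4$ vertices each. Typical instances
have weight ratio at most $3$. Let $s=\lfloor n^\alpha/\log n\rfloor\le b$, and suppose that
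$N\le ns/(1000\log^2n)$. We again check the conditions of Proposition~\ref{prop:hide}.

A spanner $H$ of a \No{} instance cannot contain $xy$. In a typical \Yes{} instance, each edge
$uv$ of $H$ has length at least $d_H(u,v)\ge d_G(u,v)\ge1/2$. If $H$ omitted $xy$, we would have
$d_H(x,y)\ge\ell/2>T\ge T\cdot d_G(x,y)$. So $H$ contains $xy$, and the first condition holds.

For the second, choose independent uniformly random $s$-subsets $M_i\subseteq B_i$. By symmetry,
the sub-chain $(x,M_1,\dots,M_{\ell-1},y)$ is a random chain with blocks of size $s$. Let $A$ be
the event that it has a flow $f$ as in Lemma~\ref{lem:flow}, so $\Pr[A]\ge0.9$. By Markov's
inequality, with probability at least $0.8$ over the large chain, $A$ has conditional probability
at least $1/2$. Fix such a large chain, choose one flow $f$ for each sub-chain in $A$, and let
$\bar f=\E[f\mid A]$. This is a flow on the large chain, and $\Phi\bar f=\phi_{xy}$.

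An edge at $x$ or $y$ belongs to the sub-chain with probability at most $4s/n$, and any other edge
with probability at most $s^2/b^2$. Let $p$ be the larger of these two numbers. Then
$\Pr[f_e\ne0\mid A]\le2p$ for every $e$, so the Cauchy--Schwarz inequality gives
$\bar f_e^{\,2}\le2p\,\E[f_e^2\mid A]$. Summing over $e$,
\[
\|\bar f\|^2\le400\,p\,\ell=O\Big(\frac{\ell s}{n}+\frac{\ell^3s^2}{n^2}\Big)
=O\Big(n^{-(1-\alpha)/3}+\frac1{\log^2n}\Big)=o\Big(\frac1{\log n}\Big).
\]
This is the second condition, and we have a contradiction. Hence
$N>ns/(1000\log^2n)=\Omega(n^{1+\alpha}/\log^3n)$.
\end{proof}

\end{document}
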